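\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\entropyH}{{\mathcal H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Spatial discretisation limit]{A short proof of the spatial
  discretisation limit for detailed balanced cross-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  This paper gives a short and self-contained proof of the theorem of
  Daus, Desvillettes and Dietert on the convergence of the
  space-discretised Shigesada-Kawasaki-Teramoto (SKT) system to a
  global weak solution. Testing the scheme with plane waves bounds its
  space-time Fourier coefficients, and Parseval's identity then turns
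  the weak convergence given by the entropy into strong convergence.
  The proof needs no Aubin-Lions lemma, no estimate of the fluxes and
  no estimate for interpolated products. We also show that the
  convergence holds in the endpoint space $L^4$.
\end{abstract}

\maketitle

\section{Introduction}

We study $n$ populations on the torus $\T=\R/\Z$ whose densities
$u_i:=u_i(t,x)$ obey the cross-diffusion system of Shigesada, Kawasaki
and Teramoto \cite{SKT79},
\begin{equation}\label{eq:skt}
  \pa_t u_i=\Delta F_i(u),\qquad
  F_i(u):=D_iu_i+\sum_{j=1}^nA_{ij}u_iu_j,\qquad i=1,\dots,n,
\end{equation}
where $D_i\ge0$, $A_{ij}\ge0$ and $A_{ii}>0$. The coefficients are said
to be in detailed balance if there are weights $\pi_i>0$ such that
\begin{equation}\label{eq:balance}
  \pi_iA_{ij}=\pi_jA_{ji}\qquad\text{for all $i,j$.}
\end{equation}
In this case the system dissipates the entropy
\begin{equation*}
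  \entropyH(u):=\sum_{i=1}^n\pi_i\int_\T\eta(u_i)\,\dd x,
  \qquad \eta(s):=s\log s-s+1\ge0,
\end{equation*}
which Chen, Daus and J\"ungel \cite{CDJ18} used to construct global weak
solutions.

Daus, Desvillettes and Dietert \cite{DDD19} traced this entropy back, at
a formal level, to a reversible particle model on a grid. Its mean-field
limit is the master equation obtained from \eqref{eq:skt} by
discretising the Laplacian. Their main result \cite[Theorem~8]{DDD19}
states that, as the grid is refined, a subsequence of the linearly
interpolated solutions converges to a weak solution of \eqref{eq:skt}.

The aim of this work is to simplify the proof of that theorem. After the
entropy estimate, the argument of \cite{DDD19} compares discrete and
continuous $L^p$ norms and applies the Gagliardo-Nirenberg inequality.
It then estimates the fluxes by a discrete product rule, deduces a bound
for the time derivative tested against $W^{1,\infty}$, and invokes the
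Aubin-Lions lemma. Finally, it derives a weak formulation for the
interpolants and compares the interpolant of a product with the product
of the interpolants.

We keep the entropy estimate and replace the rest by a one-line $L^4$
bound and a single identity, which is used twice. Seen as a step
function, the discrete solution satisfies the weak formulation of
\eqref{eq:skt} exactly, with the discrete Laplacian on the test
function. When the test function is a plane wave, this identity shows
that the Fourier coefficients decay like the inverse of the time
frequency. This decay is square summable, so that the gradient bound and
dominated convergence in Parseval's identity turn weak convergence into
strong convergence. For a general test function, the same identity then
passes to the limit term by term.

The ideas involved have classical sources. The positivity argument and
the entropy computation, which we give in full, are those of
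\cite{DDD19}. Step functions are the usual reconstruction for finite
volume schemes \cite{EGH00}. Compactness by Fourier analysis in time
goes back to J.-L.~Lions \cite{Lio59} (cf.\ \cite[Chapter~III]{Tem77}),
who estimated fractional time derivatives, and the reduction to finitely
many spatial modes appears in the work of Hopf \cite{Hop51}. The $L^4$
bound is the usual elementary proof of a one-dimensional
Gagliardo-Nirenberg inequality. Our contribution is the observation
that, combined in this way, these tools ask nothing more of $F_i(u)$
than a bound in $L^1$ in order to give compactness.

Other convergence proofs are available for related approximations. The
closest is due to J\"ungel and Zurek \cite{JZ21}, who treat an implicit
finite volume scheme on general two-dimensional meshes by means of
discrete versions of the Gagliardo-Nirenberg inequality and of the
Aubin-Lions lemma. Nonlocal approximations which keep the entropy are
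studied in \cite{DM21}. Bansaye, Moussa and Mu\~noz-Hern\'andez
\cite{BMM21} avoid compactness and obtain quantitative estimates for two
species by duality, but they need a regular limiting solution which
satisfies a smallness condition.

\section{Master equation on the torus}

For an integer $M\ge1$, let $h=1/M$ and $x_k=kh\in\T$, the index $k$
being taken modulo $M$. We use the difference operators
\begin{equation*}
  \nabla_h^+f(x):=\frac{f(x+h)-f(x)}{h},\qquad
  \Delta_hf(x):=\frac{f(x+h)-2f(x)+f(x-h)}{h^2},
\end{equation*}
both on the grid and on the whole torus. By translation invariance,
\begin{equation}\label{eq:parts}
  \int_\T f\,\Delta_hg\,\dd x
  =-\int_\T\nabla_h^+f\;\nabla_h^+g\,\dd x
  =\int_\T g\,\Delta_hf\,\dd x\qquad\text{for $f,g\in L^2(\T)$.}
\end{equation}

The master equation is the system of $nM$ ordinary differential
equations
\begin{equation}\label{eq:ode}
  \pa_tu_i^M(t,x_k)=\big[\Delta_hF_i(u^M)\big](t,x_k),\qquad
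  u_i^M(0,x_k)=u_i^0(x_k).
\end{equation}
For $x=x_k+\theta h$ with $0\le\theta<1$, we define the step function
and the linear interpolant by
\begin{equation}\label{eq:extensions}
  v_i^M(t,x):=u_i^M(t,x_k),\qquad
  \tilde u_i^M(t,x):=(1-\theta)\,u_i^M(t,x_k)+\theta\,u_i^M(t,x_{k+1}).
\end{equation}
We write $v_i$ and $\tilde u_i$ when $M$ is fixed. Passing to step
functions commutes with products and with translation by $h$, so that
\eqref{eq:ode} reads
\begin{equation}\label{eq:step}
  \pa_tv_i=\Delta_hF_i(v)\qquad\text{at every point of $\T$.}
\end{equation}
Moreover, \eqref{eq:extensions} directly gives, for almost every $x$,
\begin{equation}\label{eq:average}
  \tilde u_i(t,x)=\frac1h\int_0^hv_i(t,x+y)\,\dd y,\qquad
  \pa_x\tilde u_i=\nabla_h^+v_i,\qquad
  |\tilde u_i-v_i|\le h\,|\pa_x\tilde u_i|.
\end{equation}

\section{Rigorous limit towards the cross-diffusion system}

Writing $Q_T:=[0,T]\times\T$, we can state the result of \cite{DDD19}.

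\begin{theorem}\label{main}
  Suppose that $D_i\ge0$, $A_{ij}\ge0$, $A_{ii}>0$, that
  \eqref{eq:balance} holds for some $\pi_i>0$, and that the functions
  $u_i^0$ are continuous and strictly positive on $\T$.

  Then, for every $M\ge1$, system \eqref{eq:ode} has a unique global
  solution, which is strictly positive and of class $C^\infty$. There
  are a subsequence and functions $u_1,\dots,u_n$ such that, for every
  $T>0$,
  \begin{gather*}
    u_i\in L^4(Q_T)\cap L^2([0,T],H^1(\T)),\\
    \tilde u_i^M\to u_i\quad\text{strongly in $L^p(Q_T)$ for every $p<4$.}
  \end{gather*}
  The limit solves \eqref{eq:skt} weakly: for every $i$ and every
  $\varphi\in C^2_c([0,\infty)\times\T)$,
  \begin{equation}\label{eq:weak}
    -\int_\T u_i^0\,\varphi(0,\cdot)\,\dd x
    -\int_0^\infty\!\!\int_\T u_i\,\pa_t\varphi\,\dd x\,\dd t
    =\int_0^\infty\!\!\int_\T F_i(u)\,\Delta\varphi\,\dd x\,\dd t.
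  \end{equation}
\end{theorem}

Besides basic integration theory, our proof uses the Cauchy-Lipschitz
theorem, weak compactness of bounded sequences in a Hilbert space, and
Parseval's identity. The case $p=4$, which is not part of the statement
in \cite{DDD19}, is added afterwards in Proposition~\ref{prop:endpoint}.

Throughout, $K:=\max_i\max_\T u_i^0$. Constants denoted by $C$ depend
only on the coefficients, the weights and the initial data, and those
denoted by $C_T$ may also depend on $T$. None of them depends on $M$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
The vector field in \eqref{eq:ode} is polynomial, so there is a unique
maximal solution, and it is smooth. Let $[0,T_*)$ be the largest
interval on which it exists and is strictly positive. Integrating
\eqref{eq:step} over $\T$ and using \eqref{eq:average}, we find on this
interval that
\begin{equation}\label{eq:mass}
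  \int_\T\tilde u_i(t,x)\,\dd x=\int_\T v_i(t,x)\,\dd x
  =\int_\T v_i(0,x)\,\dd x\le K.
\end{equation}
Hence $v_i\le K/h$ for all $i$, and therefore
$\pa_tv_i\ge-2h^{-2}F_i(v)\ge-c_Mv_i$ for some constant $c_M$. This gives
$v_i\ge e^{-c_Mt}\min_\T u_i^0$. If $T_*$ were finite, the solution would
stay in a compact subset of $(0,\infty)^{nM}$ and would extend beyond
$T_*$ as a positive solution. Thus $T_*=\infty$.

\subsection{Uniform a priori estimates}

We first collect the bounds which come from the entropy and the mass.

\begin{lemma}\label{lem:bounds}
  For all $M\ge1$, $T>0$ and $i=1,\dots,n$, we have
  \begin{gather}
    \entropyH(v(T,\cdot))\le C,\qquad
    \|\pa_x\tilde u_i\|_{L^2(Q_T)}\le C,\qquad
    \|\tilde u_i-v_i\|_{L^2(Q_T)}\le Ch,\label{eq:entropy}\\
    \|\tilde u_i\|_{L^4(Q_T)}\le C_T,\qquad
    \|F_i(v)\|_{L^1(Q_T)}\le C_T.\label{eq:integrability}
  \end{gather}
\end{lemma}

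\begin{proof}
  Multiply \eqref{eq:step} by $\pi_i\log v_i$, sum over $i$ and apply
  \eqref{eq:parts}. Symmetrising in $i$ and $j$ by means of
  \eqref{eq:balance}, we get
  \begin{align*}
    -\frac{\dd}{\dd t}\entropyH(v)
    &=\sum_{i=1}^n\pi_iD_i\int_\T\nabla_h^+(\log v_i)\,\nabla_h^+v_i\,\dd x\\
    &\quad+\frac12\sum_{i,j=1}^n\pi_iA_{ij}
      \int_\T\nabla_h^+\big(\log(v_iv_j)\big)\,\nabla_h^+(v_iv_j)\,\dd x.
  \end{align*}
  All the integrands are nonnegative because the logarithm is
  increasing. We retain the terms $i=j$ of the second sum. By the mean
  value theorem, $(\log a-\log b)(a^2-b^2)\ge(a-b)^2$ for $a,b>0$, so that
  \begin{equation*}
    \entropyH(v(T,\cdot))
    +\sum_{i=1}^n\pi_iA_{ii}\,\|\nabla_h^+v_i\|_{L^2(Q_T)}^2
    \le\entropyH(v(0,\cdot)).
  \end{equation*}
  The right-hand side is at most $C$ since $0<v_i(0,\cdot)\le K$.
  In view of \eqref{eq:average}, this proves \eqref{eq:entropy}.

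  Now fix $t$ and $\lambda\ge K$. By \eqref{eq:mass}, the Lipschitz
  function $z:=(\tilde u_i(t,\cdot)-\lambda)_+$ vanishes somewhere, whence
  $\max z^{3/2}\le\frac32\int_\T z^{1/2}\,|\pa_x\tilde u_i|\,\dd x$. The
  Cauchy-Schwarz inequality then yields
  \begin{equation}\label{eq:l4}
    \int_\T z^4\,\dd x\le(\max z)^3\int_\T z\,\dd x
    \le\frac94\Big(\int_\T z\,\dd x\Big)^2\int_\T|\pa_x\tilde u_i|^2\,\dd x.
  \end{equation}
  Take $\lambda=K$, so that $0\le\tilde u_i\le K+z$ and
  $\int_\T z\,\dd x\le K$. Integrating \eqref{eq:l4} in time gives the
  first bound in \eqref{eq:integrability}. By \eqref{eq:entropy}, every
  $v_j$ is then bounded in $L^2(Q_T)$, and the second bound follows
  because $F_i$ is a polynomial of degree two.
\end{proof}

\subsection{From weak to strong convergence}

By Lemma~\ref{lem:bounds} and a diagonal extraction over integer $T$,
there is a subsequence along which
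\begin{equation*}
  \tilde u_i^M\rightharpoonup u_i\quad
  \text{weakly in $L^2([0,T],H^1(\T))$ for all $i$ and all $T>0$.}
\end{equation*}
We fix $i$ and $T$, and show that this subsequence converges strongly in
$L^2(Q_T)$. By \eqref{eq:step} and \eqref{eq:parts}, every real or
complex $\varphi\in C^2(Q_T)$ satisfies
\begin{equation}\label{eq:identity}
  \bigg[\int_\T v_i^M\varphi\,\dd x\bigg]_{t=0}^{t=T}
  -\int_{Q_T}v_i^M\,\pa_t\varphi\,\dd x\,\dd t
  =\int_{Q_T}F_i(v^M)\,\Delta_h\varphi\,\dd x\,\dd t.
\end{equation}

The plane waves $e^{-\ii(\tau t+\xi x)}$ with $\tau\in\frac{2\pi}{T}\Z$
and $\xi\in2\pi\Z$ form an orthogonal basis of $L^2(Q_T)$. We denote the
Fourier coefficients by
\begin{equation*}
  c_{\tau,\xi}(f):=\int_{Q_T}f(t,x)\,e^{-\ii(\tau t+\xi x)}\,\dd x\,\dd t.
\end{equation*}
Choose such a wave as $\varphi$ in \eqref{eq:identity}. Since
$|\Delta_h\varphi|=4h^{-2}\sin^2(\xi h/2)\le\xi^2$, the mass bound
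\eqref{eq:mass} gives
\begin{equation*}
  |\tau|\,|c_{\tau,\xi}(v_i^M)|\le2K+\xi^2\,\|F_i(v^M)\|_{L^1(Q_T)},
\end{equation*}
as well as $|c_{\tau,\xi}(v_i^M)|\le KT$. According to
\eqref{eq:average}, $\tilde u_i^M$ is an average of spatial translates of
$v_i^M$. With \eqref{eq:integrability}, we thus obtain
\begin{equation}\label{eq:decay}
  |c_{\tau,\xi}(\tilde u_i^M)|\le|c_{\tau,\xi}(v_i^M)|
  \le C_T\,\frac{1+\xi^2}{1+|\tau|}.
\end{equation}

Set $r^M:=\tilde u_i^M-u_i$. The weak convergence shows that
$c_{\tau,\xi}(r^M)\to0$ for each $(\tau,\xi)$. Consequently
$|c_{\tau,\xi}(u_i)|$ is also bounded by the right-hand side of
\eqref{eq:decay}, and $|c_{\tau,\xi}(r^M)|$ by twice that quantity.
Parseval's identity for $r^M$ and for $\pa_xr^M$ gives, for any $R>0$,
\begin{equation*}
  \|r^M\|_{L^2(Q_T)}^2
  \le\frac1T\sum_{|\xi|\le R}\ \sum_{\tau}|c_{\tau,\xi}(r^M)|^2
  +\frac1{R^2}\,\|\pa_xr^M\|_{L^2(Q_T)}^2.
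\end{equation*}
The double sum involves finitely many $\xi$, and
$\sum_\tau(1+|\tau|)^{-2}<\infty$. It therefore tends to $0$ as
$M\to\infty$, by dominated convergence. The last term is at most
$C_T/R^2$ by \eqref{eq:entropy}. As $R$ is arbitrary,
\begin{equation}\label{eq:strong}
  \tilde u_i^M\to u_i\quad\text{strongly in $L^2(Q_T)$.}
\end{equation}
In particular $u_i\ge0$. From the $L^4$ bound in
\eqref{eq:integrability}, we get $u_i\in L^4(Q_T)$ by Fatou's lemma, and
convergence in $L^p(Q_T)$ for every $p<4$ by H\"older's inequality.

\subsection{Identifying the limit}

Let $\varphi\in C^2_c([0,\infty)\times\T)$, and take $T$ such that
$\varphi$ vanishes for $t\ge T$. By \eqref{eq:entropy} and
\eqref{eq:strong}, $v_j^M\to u_j$ in $L^2(Q_T)$ for every $j$, so that
$F_i(v^M)\to F_i(u)$ in $L^1(Q_T)$. Furthermore,
$\Delta_h\varphi\to\Delta\varphi$ uniformly by Taylor's formula, and
$v_i^M(0,\cdot)\to u_i^0$ uniformly by the continuity of $u_i^0$. Letting
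$M\to\infty$ in \eqref{eq:identity} gives \eqref{eq:weak}, and
Theorem~\ref{main} is proved. \qed

\subsection{The endpoint exponent}

So far we have used the dissipation of the entropy, but not the bound on
the entropy itself. The latter improves the conclusion when we let
$\lambda\to\infty$ in \eqref{eq:l4}. This is the truncation idea behind
the logarithmic interpolation inequality of Biler, Hebisch and Nadzieja
\cite{BHN94} (see also \cite{Win25}).

\begin{proposition}\label{prop:endpoint}
  Along the subsequence of Theorem~\ref{main}, $\tilde u_i^M\to u_i$
  strongly in $L^4(Q_T)$ for every $i$ and every $T>0$.
\end{proposition}

\begin{proof}
  Let $\lambda>\max(K,1)$. Since $\eta$ is convex and nonnegative with
  $\eta'(\lambda)=\log\lambda$, we have
  $\eta(s)\ge(s-\lambda)_+\log\lambda$. Jensen's inequality in
  \eqref{eq:average} and the entropy bound in \eqref{eq:entropy} give, at
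  every time,
  \begin{equation*}
    \int_\T(\tilde u_i^M-\lambda)_+\,\dd x
    \le\int_\T(v_i^M-\lambda)_+\,\dd x\le\frac{C}{\log\lambda}.
  \end{equation*}
  By \eqref{eq:l4} and \eqref{eq:entropy}, it follows that
  $\|(\tilde u_i^M-\lambda)_+\|_{L^4(Q_T)}\le C(\log\lambda)^{-1/2}$. The
  same bound holds for $u_i$ by Fatou's lemma. On the other hand,
  \begin{equation*}
    |\min(\tilde u_i^M,\lambda)-\min(u_i,\lambda)|^4
    \le\lambda^2\,|\tilde u_i^M-u_i|^2.
  \end{equation*}
  Writing $s=\min(s,\lambda)+(s-\lambda)_+$ and using \eqref{eq:strong},
  we arrive at
  \begin{equation*}
    \limsup_{M\to\infty}\|\tilde u_i^M-u_i\|_{L^4(Q_T)}
    \le2C(\log\lambda)^{-1/2},
  \end{equation*}
  and the right-hand side tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SKT79}
N.~Shigesada, K.~Kawasaki, E.~Teramoto, Spatial segregation of
interacting species, J. Theoret. Biol. 79 (1979) 83--99.

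\bibitem{CDJ18}
X.~Chen, E.~S. Daus, A.~J\"ungel, Global existence analysis of
cross-diffusion population systems for multiple species, Arch. Ration.
Mech. Anal. 227 (2018) 715--747.

\bibitem{DDD19}
E.~S. Daus, L.~Desvillettes, H.~Dietert, About the entropic structure of
detailed balanced multi-species cross-diffusion equations,
J. Differential Equations 266 (2019) 3861--3882, arXiv:1803.09808.

\bibitem{EGH00}
R.~Eymard, T.~Gallou\"et, R.~Herbin, Finite volume methods, in: Handbook
of Numerical Analysis, Vol.~VII, North-Holland, Amsterdam, 2000.

\bibitem{Lio59}
J.-L. Lions, Quelques r\'esultats d'existence dans des \'equations aux
d\'eriv\'ees partielles non lin\'eaires, Bull. Soc. Math. France 87
(1959) 245--273.

\bibitem{Tem77}
R.~Temam, Navier-Stokes Equations: Theory and Numerical Analysis,
North-Holland, Amsterdam, 1977.

\bibitem{Hop51}
E.~Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
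Grundgleichungen, Math. Nachr. 4 (1951) 213--231.

\bibitem{JZ21}
A.~J\"ungel, A.~Zurek, A convergent structure-preserving finite-volume
scheme for the Shigesada-Kawasaki-Teramoto population system, SIAM J.
Numer. Anal. 59 (2021) 2286--2309, arXiv:2011.08731.

\bibitem{DM21}
H.~Dietert, A.~Moussa, Persisting entropy structure for nonlocal
cross-diffusion systems, arXiv:2101.02893.

\bibitem{BMM21}
V.~Bansaye, A.~Moussa, F.~Mu\~noz-Hern\'andez, Stability of a
cross-diffusion system and approximation by repulsive random walks: a
duality approach, arXiv:2109.07146.

\bibitem{BHN94}
P.~Biler, W.~Hebisch, T.~Nadzieja, The Debye system: existence and large
time behavior of solutions, Nonlinear Anal. 23 (1994) 1189--1209.

\bibitem{Win25}
M.~Winkler, Logarithmically refined Gagliardo-Nirenberg interpolation and
application to blow-up exclusion in a singular chemotaxis-consumption
system, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 42 (2025)
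1601--1630.

\end{thebibliography}

\end{document}
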